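\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-adaptive pricing for multi-item multi-unit\\ prophet inequalities in random order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller has at least $k$ copies of each of many items and must fix all prices before any buyer arrives. Buyers have independent fractionally subadditive (XOS) valuations and come in uniformly random order. The objective is social welfare.

We prove that if different copies of an item may carry different prices, then the seller can obtain a $1-o(1)$ fraction of the optimal welfare as $k$ grows, \emph{regardless of the number of items}. The prices are deterministic, anonymous, and independent of time. The best previous guarantee of this kind was $1-1/e$, and under adversarial order the ratio is known to stay bounded away from $1$.

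We also prove that if all copies of an item must share one price, then the optimal competitive ratio is exactly $1/2$ for every $k$, even for i.i.d.\ buyers with coverage valuations. Thus no combination of large supply and a favorable arrival order lets static item prices improve on the worst-case guarantee of balanced prices.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online allocation rule with the best allocation in hindsight. For one copy of one item, the optimal ratio is $1/2$ \cite{KS77}, and a single posted price attains it \cite{SC84}. With $k$ copies a single price does better, and its ratio tends to $1$ \cite{HKS07}. Chawla, Devanur, and Lykouris \cite{CDL} gave a price that turned out to be worst-case optimal for every $k$ \cite{JMZ}. Arnosti and Ma \cite{AM23} found the optimal ratio when buyers arrive in random order.

Chawla et al.\ \cite{CDL} left open whether supply also helps when there are many different items. The baseline there is the guarantee of $1/2$ for XOS buyers due to Feldman, Gravin, and Lucier \cite{FGL15}. The difficulty is that in a large catalog some items always sell out. Their buyers turn to other items, which may sell out in turn. Huang \cite{Hua26} recently showed that an adversary who picks the arrival order can exploit this. One price per item then guarantees only $1/2$, and even a separate price for every copy guarantees at most $2\sqrt2-2\approx0.828$, however large the supply. His constructions rely on the seller not knowing which of several very different orders will occur. We ask what happens without such an adversary:
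\begin{center}
\emph{If buyers arrive in random order, can prices fixed in advance approach the optimal welfare\\ as the supply grows, for any number of items? Is one price per item enough?}
\end{center}

\paragraph{Prices that are set once.} A \emph{static} pricing puts the same price on all copies of an item. A \emph{supply-based} pricing \cite{CDHW25} puts a price on each copy, and cheaper copies sell first, as with early-bird tickets. In both cases the seller attaches the price tags and does nothing further. The price of an item does not depend on the time, on the identity of the buyer, or on the stock of other items.

\subsection{Our results}

Our main result (Theorem~\ref{thm:main}) answers the first question positively. For XOS buyers in random order, there is a supply-based pricing with competitive ratio
\[
1-O\Big(\frac{(\log\log k)^{3/2}}{\sqrt{\log k}}\Big).
\]
The bound does not depend on the number of items, the number of buyers, the size of the bundles, or the range of the values. It holds against the ex-ante relaxation and needs no control over tie-breaking. To reach $1-\eps$, a number of distinct prices per item that depends only on $\eps$ suffices.

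Our second result (Theorem~\ref{thm:static}) answers the second question negatively. For every $k$, static pricing has competitive ratio exactly $1/2$, even when the buyers are i.i.d.\ and have coverage (hence submodular) valuations. All orders are equivalent for i.i.d.\ buyers. The theorem therefore settles static pricing for submodular and XOS buyers in random order, in a known order, and in an order chosen by the seller. To our knowledge it is new already for $k=1$. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Adversarial order & Random order, before & Random order, here\\\hline
Static & $1/2$ \cite{FGL15,Hua26} & $\ge 1/2$ \cite{FGL15} & $1/2$\\\hline
Supply-based & $\le 2\sqrt2-2$ \cite{Hua26} & $\ge 1-1/e$ \cite{CDHW25} & $1$\\\hline
\end{tabular}
\caption{Competitive ratio for XOS buyers and arbitrarily many items, as $k\to\infty$.}\label{tab}
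\end{table}

\subsection{Our techniques}

\paragraph{Revenue and utility.} As in \cite{SC84,FGL15,CDL}, we split welfare into revenue and utility. To recover nearly all of both, most items must sell nearly all of their copies and yet remain available. For one item this follows from the independence of the buyers. For many items, purchases are correlated through the shared inventory, and we need another source of concentration.

\paragraph{A gentle slope stabilizes the market.} We let the price of each item rise linearly, and only slightly, with its sales. In the deterministic fluid limit, the prices then follow the gradient flow of a convex function. Two trajectories of such a flow never move apart, in any dimension \cite{Bre73}. A revealed-preference inequality transfers this property to the real market, up to the losses that buyers suffer on items that run low. We limit these losses by pricing a small reserve of copies on an exponential curve, a device familiar from \cite{BGN03}.

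\paragraph{Crux of our analysis: Choosing the slopes.} Losses cause deviations from the fluid path, and deviations cause new losses. If items sell in short bursts, one after another, this loop can repeat an unbounded number of times. Random order makes the flow time-homogeneous, and a classical energy estimate then shows that items are not bursty \emph{on average}, where the average is weighted by the slopes. This holds for every choice of slopes. A fixed-point argument therefore yields slopes under which \emph{no} item is bursty, and the loop repeats only a bounded number of times.

\paragraph{Why a flat price fails.} In our hard instance, buyers sample the inventory and adjust their marginal values very slightly. Sales within a group of items make the buyers of that group more eager. Sales in groups with rarer buyers make them permanently reluctant. As a result, under any static prices, a typical item either sells out at the very beginning or is hardly sold at all.

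\subsection{Related work}

\paragraph{Multi-unit combinatorial pricing.} Chawla, Dang, Huang, and Wang \cite{CDHW25} obtained the ratio $1-(k/(k+1))^k$ with supply-based prices for XOS buyers in any order. They also obtained $1-O(\sqrt{\log k/k})$ with prices recomputed for each buyer from the whole inventory. For unit-demand buyers, Huang \cite{Hua26} gave randomized supply-based prices with ratio approaching $e/(e+1)$.

Our hard instance borrows two ideas from \cite{Hua26}: buyers who sense stockouts by sampling items, and many layers of equal welfare, all but one of which fail. The mechanism that removes the need for an adversarial order is new. The two impossibility results are incomparable, since Huang's uses only unit-demand buyers.

\paragraph{Random order.} For one item, the optimal static ratio is $1-e^{-k}k^k/k!$ \cite{AM23}. For XOS buyers and $k=1$, Ehsani, Hajiaghayi, Kesselheim, and Singla \cite{EHKS18} achieve $1-1/e$ with prices that fall over time. Theorem~\ref{thm:static} shows that no improvement over $1/2$ is possible with item prices that stay constant.

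\paragraph{Supply that grows with the number of items.} With $m$ items and $k\gg\log m$, static dual prices with suitable tie-breaking are near-optimal, because with high probability nothing sells out; see \cite{CDH17} and \cite[Section 1.1]{CDHW25}. Our concern is the regime where $m$ is arbitrary and this union bound is unavailable.

\section{Model}

There are $m$ items, and item $j$ has $k_j\ge k$ copies. There are $n$ buyers, each wanting at most one copy of each item. Their valuations $v_i:2^{[m]}\to\mathbb R_{\ge0}$ are drawn independently from known distributions with $\E[v_i([m])]<\infty$. For a vector $q$ we write $q(S)=\sum_{j\in S}q_j$.

Valuations are \emph{XOS}: every set $S$ has a \emph{supporting vector} $a\ge0$ with $a(S)=v(S)$ and $a(S')\le v(S')$ for all $S'$. We fix a measurable choice of these vectors. A (weighted) \emph{coverage} valuation is a sum of functions of the form $S\mapsto\max_{j\in S}c_j$ with $c\ge0$. Coverage valuations are submodular and hence XOS.

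\paragraph{Arrivals and prices.} Buyer $i$ arrives at an independent uniform time $t_i\in[0,1]$, so the order is uniformly random. The times serve only the analysis. A supply-based pricing gives the copies of each item a nondecreasing sequence of prices. It is static if each sequence is constant. A buyer sees the cheapest remaining copy of every item and takes a bundle that maximizes value minus price.

Ties may be broken by any rule, possibly randomized, that does not look at future buyers. We assume that a buyer never takes an item $j$ that is worthless to her, meaning $v(\{j\})=0$. This convention is used only in Theorem~\ref{thm:static}.

\paragraph{Performance metric.} Let $\opt$ be the expected welfare of the best allocation in hindsight; we assume $\opt>0$. The competitive ratio of a class of pricings is the infimum, over instances, of the best expected welfare in the class divided by $\opt$.

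\section{Our pricing scheme and its performance guarantee}\label{sec:scheme}

\paragraph{An upper bound on the optimum.} Let $U(q):=\sum_i\E[\max_S(v_i(S)-q(S))]$. Writing each buyer's value as price plus utility gives, for every $q\ge0$,
\begin{equation}\label{eq:dual}
\opt\le\sum_jk_jq_j+U(q).
\end{equation}

\paragraph{The price curve.} Fix $\eps\in(0,1/30]$ and a number of price levels $r\le k$. Define
\[
\lambda:=\frac{6\ln(1/\eps)}{\eps},\qquad h(x):=\eps\big(e^{\lambda(x-1+\eps)}-1\big)^+,\qquad g(x):=x+h(x)\qquad(0\le x\le1).
\]
The \emph{surcharge} $h$ vanishes on $[0,1-\eps]$. Item $j$ has a base price $p_j\ge0$ and a weight $\sigma_j\ge0$, and its slope is $s_j:=\sigma_j/k_j$. We write $\sigma:=\sum_j\sigma_j$. The $c$-th copy of item $j$ costs
\begin{equation}\label{eq:price}
p_j+s_j\,g\big(\lceil rc/k_j\rceil/r\big).
\end{equation}

\paragraph{The fluid path.} We choose the parameters using a deterministic model with smoothed demand and no surcharge. Let $\theta:=\eps\,\opt/(nmr)$. The \emph{logit bundle} of a valuation $v$ at prices $q$ is the random set that equals $S$ with probability proportional to $e^{(v(S)-q(S))/\theta}$. Let
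\[
f(q):=\theta\sum_i\E\Big[\ln\sum_{S\subseteq[m]}e^{(v_i(S)-q(S))/\theta}\Big].
\]
This standard smoothing of $U$ is convex, and its gradient is bounded and Lipschitz. The quantity $-\partial_jf(q)$ is the expected number of buyers whose logit bundle contains $j$. With $T:=1-\eps$, the \emph{fluid path} is the unique solution on $[0,T]$ of
\begin{equation}\label{eq:fluid}
y(0)=0,\qquad k_j\,y_j'(t)=-\partial_jf(q^t),\qquad q^t_j:=p_j+s_jy_j(t).
\end{equation}
Each $y_j$ is nondecreasing.

\paragraph{Choosing the parameters.} The weight of an item should reflect the damage done when it runs low. For a buyer with $t_i\le T$, let her \emph{shadow bundle} $\hat S_i$ be an independently drawn logit bundle of $v_i$ at prices $q^{t_i}$. It ignores availability and has no effect on the real market. Let $a_i$ be its supporting vector, and define
\[
b_{ij}:=(a_{ij}-q_j^T)^+\,\one[j\in\hat S_i],\qquad \beta_j(t):=\sum_i\E[b_{ij}\mid t_i=t].
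\]
If $S'=\{j:b_{ij}>0\}$, then $\sum_jb_{ij}\le v_i(S')-q^T(S')$. Hence $\sum_j\beta_j(t)\le U(q^T)$ for all $t$. The \emph{required weight} of item $j$ is
\[
w_j:=\eps\Big(\frac{\opt}{m}+k_jp_j+\int_0^T\frac{\beta_j(t)}{\sqrt t}\,dt\Big).
\]
With $R:=\sum_jk_jp_j$, we obtain
\begin{equation}\label{eq:wsum}
\sum_jw_j\le\eps\big(\opt+R+2U(q^T)\big).
\end{equation}

Both $y_j$ and $w_j$ depend on all the parameters. Our first lemma, proved in Section~\ref{sec:calibrate}, finds a consistent choice.

\begin{lemma}\label{lem:calibrate}
There are base prices and weights such that, for every item $j$:
\begin{enumerate}
\item[(a)] $y_j(T)\le1-2\eps$, with equality if $p_j>0$;
\item[(b)] $\sigma_j\ge w_j$, and $\sigma\le2\sum_{j'}w_{j'}$;
\item[(c)] $y_j(t')-y_j(t)\le\sqrt{\ln(t'/t)}$ whenever $0<t<t'\le T$.
\end{enumerate}
\end{lemma}

Our scheme posts the prices \eqref{eq:price} with these parameters. The second lemma, proved in Section~\ref{sec:track}, bounds the two parts of its welfare.

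\begin{lemma}\label{lem:track}
There is an absolute constant $C$ such that, if $r\ge\exp(C\eps^{-2}\ln^3(1/\eps))$, the expected revenue and the expected total utility under our scheme satisfy
\[
\textsc{Revenue}\ge(1-2\eps)R-\sigma,\qquad \textsc{Utility}\ge(1-\eps)U(q^T)-2\sigma.
\]
\end{lemma}

\paragraph{The competitive ratio.} The two lemmas give our main result.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/30]$ and $k\ge r\ge\exp(C\eps^{-2}\ln^3(1/\eps))$. Every instance with independent XOS buyers in random order and at least $k$ copies of each item has a deterministic supply-based pricing, with at most $r$ distinct prices per item, whose expected welfare is at least $(1-26\eps)\opt$. In particular, supply-based pricing has competitive ratio $1-O\big((\log\log k)^{3/2}/\sqrt{\log k}\big)$.
\end{theorem}

\begin{proof}
Let $V:=R+U(q^T)$. By Lemma~\ref{lem:calibrate}(b) and \eqref{eq:wsum}, $\sigma\le2\eps\,\opt+4\eps V$. Applying \eqref{eq:dual} at $q^T$ gives $\opt\le V+\sigma$, and so $V\ge\frac{1-2\eps}{1+4\eps}\opt\ge(1-6\eps)\opt$. By Lemma~\ref{lem:track}, the welfare is at least
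\[
(1-2\eps)V-3\sigma\ \ge\ (1-14\eps)V-6\eps\,\opt\ \ge\ (1-26\eps)\opt.
\]
For the last statement, take $r=k$ and let $\eps$ be a large constant times $(\ln\ln k)^{3/2}/\sqrt{\ln k}$.
\end{proof}

\begin{remark}
The only property of $\opt$ that we use is \eqref{eq:dual}. The theorem therefore also holds against the ex-ante relaxation, in which the supply constraints are imposed only in expectation.
\end{remark}

\paragraph{One price per item is not enough.} The variation in price across copies cannot be removed.

\begin{theorem}\label{thm:static}
For every $k\ge1$ and $\eps>0$, there is an instance with i.i.d.\ coverage buyers and $k$ copies of each item in which every static pricing, under every tie-breaking rule, has expected welfare at most $(1/2+\eps)\opt$.
\end{theorem}

The proof is in Section~\ref{sec:static}. By averaging, the bound also covers a randomly drawn static pricing. It is tight, because static prices guarantee $\opt/2$ for XOS buyers with any supply and any fixed order (\cite{FGL15}; see also \cite[Section 1]{Hua26}).

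\section{Calibrating the fluid path (Lemma~\ref{lem:calibrate})}\label{sec:calibrate}

Define the \emph{energy} of item $j$ as $E_j:=\int_0^Tt\,y_j'(t)^2\,dt$. The next claim is a form of the classical regularity estimate for convex gradient flows \cite{Bre73}.

\begin{claim}\label{cl:energy}
For any base prices and weights, $\sum_j\sigma_jE_j\le\frac12\sum_j\sigma_jy_j(T)^2$.
\end{claim}

\begin{proof}
Let $F(t):=f(q^t)$. By \eqref{eq:fluid}, $F'(t)=-\sum_j\sigma_jy_j'(t)^2$. Integration by parts gives $\sum_j\sigma_jE_j=\int_0^T(F(t)-F(T))\,dt$. By convexity,
\[
F(t)-F(T)\le\langle-\nabla f(q^t),\,q^T-q^t\rangle=\sum_j\sigma_j\,y_j'(t)\big(y_j(T)-y_j(t)\big).
\]
The right side integrates to $\frac12\sum_j\sigma_jy_j(T)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calibrate}]
Since $v(S\cup\{j\})\le v(S)+v(\{j\})$, a logit bundle at prices $q$ contains $j$ with probability at most $\min\{1,e^{(v(\{j\})-q_j)/\theta}\}$. By dominated convergence there is a $P>0$ such that $p_j=P$ implies $y_j(T)<1/2$, for every $j$ and whatever the other parameters are. For $p\in[0,P]^m$, \eqref{eq:wsum} gives
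\[
\sum_jw_j\le W:=\eps\Big(\opt+P\sum_jk_j+2U(0)\Big).
\]
Consider the map from $[0,P]^m\times[0,3W]^m$ to itself given by
\[
p_j\mapsto\min\big\{P,\ (p_j+y_j(T)-1+2\eps)^+\big\},\qquad \sigma_j\mapsto\min\{3W,\ w_j+\sigma_jE_j\}.
\]
The solution of \eqref{eq:fluid} and its derivative depend continuously on the parameters. By dominated convergence, so do $E_j$ and $w_j$. Brouwer's theorem therefore gives a fixed point.

At the fixed point, $p_j=P$ is impossible by the choice of $P$, and (a) follows. Next, $\sigma_j\le w_j+\sigma_jE_j$ for every $j$. Summing, and using Claim~\ref{cl:energy} with (a), gives $\sigma\le\sum_jw_j+\sigma/2$. Thus $\sigma\le2\sum_jw_j<3W$. The cap is therefore inactive, and
\[
\sigma_j=w_j+\sigma_jE_j\qquad\text{for every }j.
\]
This proves (b). Since $w_j>0$, it also forces $E_j<1$ for \emph{every} item. By Cauchy--Schwarz,
\[
y_j(t')-y_j(t)\le\Big(\int_t^{t'}u\,y_j'(u)^2\,du\Big)^{1/2}\Big(\int_t^{t'}\frac{du}{u}\Big)^{1/2}\le\sqrt{\ln(t'/t)}.\qedhere
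\]
\end{proof}

\section{The market follows the fluid path (Lemma~\ref{lem:track})}\label{sec:track}

The proof has three steps.
\begin{enumerate}
\item We compare each real purchase with the buyer's shadow bundle, and define her loss from items that have run low (Section~\ref{ssec:shadow}).
\item We bound the deviation of real sales from shadow sales by the total loss (Section~\ref{ssec:dev}).
\item We split time into a bounded number of periods, in each of which the new loss is at most about half the deviation (Section~\ref{ssec:loss}).
\end{enumerate}
Throughout, $O(\cdot)$ hides absolute constants, and $\nu:=\eps^{-8}r^{-1/3}$.

\subsection{Comparing real and shadow purchases}\label{ssec:shadow}

\paragraph{Properties of the curve.} Let $H(x):=\int_0^xh(u)\,du$ and $G(x):=\frac12\big((x-1+2\eps)^+\big)^2+H(x)$. Then
\begin{equation}\label{eq:G}
h(x)\le\lambda G(x),\qquad G(x)\ge\eps^2/2\ \text{ for }x\ge1-\eps,\qquad G(1)\ge4/\eps^2.
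\end{equation}
For the first inequality, let $u=x-1+\eps\ge0$. Then $H(x)=h(x)/\lambda-\eps u$ and $\frac12(u+\eps)^2\ge\eps u$. The second is immediate. The third follows from $G(1)\ge h(1)/\lambda=\eps^2(\eps^{-6}-1)/(6\ln(1/\eps))$.

Also, $h\le\eps^{-5}$, and both $g$ and $h$ are $\eps^{-8}$-Lipschitz. Let $\zeta:=2\eps^{-8}/r$. When a fraction $x<1$ of item $j$ has been sold, its next copy costs between $p_j+s_jg(x)$ and $p_j+s_j(g(x)+\zeta)$.

\paragraph{Shadow sales.} Let $x_j(t)$ be the fraction of the copies of item $j$ really sold by time $t$. Define
\[
z_j(t):=\frac1{k_j}\big|\{i:t_i\le t,\ j\in\hat S_i\}\big|,\qquad \xi_j:=\sup_{t\le T}|z_j(t)-y_j(t)|.
\]

\begin{claim}\label{cl:noise}
For every item $j$, $\E[\xi_j^2]\le6k^{-2/3}$.
\end{claim}

\begin{proof}
The variable $k_jz_j(t)$ is a sum of independent indicators, and its mean is $k_jy_j(t)$ by \eqref{eq:fluid}. So $z_j(t)$ has variance at most $1/k$. Split $[0,T]$ into $J=\lceil k^{1/3}\rceil$ intervals, on each of which $y_j$ grows by at most $1/J$. By monotonicity, $\xi_j$ is at most $1/J$ plus the largest deviation at a right endpoint. Hence $\E[\xi_j^2]\le2/J^2+2J/k\le6k^{-2/3}$.
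\end{proof}

\paragraph{Losses.} Consider a buyer $i$ with $t_i\le T$. Write $x_j$ for the fraction of item $j$ sold just before she arrives, and $\ell_j:=p_j+s_jx_j$ for the linear part of its price. Her \emph{loss} on item $j$ is
\[
L_{ij}:=\begin{cases}\min\{s_jh(x_j),\,b_{ij}\}&\text{if }x_j<1,\\ b_{ij}&\text{if }x_j=1.\end{cases}
\]
It is zero unless $j\in\hat S_i$ and $x_j>1-\eps$. Let $\Lambda(t):=\E\big[\sum_{i:t_i\le t}\sum_jL_{ij}\big]$, which is at most $U(0)<\infty$.

\begin{claim}\label{cl:utility}
The real utility $u_i$ of buyer $i$ satisfies
\[
u_i\ge v_i(\hat S_i)-\ell(\hat S_i)-\sum_{j\in\hat S_i}(L_{ij}+\zeta s_j).
\]
\end{claim}

\begin{proof}
She can buy $\hat S_i$ after dropping every item that is sold out or has $s_jh(x_j)>b_{ij}$. By the XOS property, her value falls by at most the sum of $a_{ij}$ over the dropped items. A dropped item has $x_j>1-\eps>y_j(T)$, so $\ell_j\ge q_j^T$ and $a_{ij}-\ell_j\le b_{ij}=L_{ij}$. An item she keeps costs at most $\ell_j+s_jh(x_j)+\zeta s_j=\ell_j+L_{ij}+\zeta s_j$.
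\end{proof}

Finally, let $\rho_i\ge0$ be the amount by which $\hat S_i$ falls short of maximizing $v_i(S)-q^{t_i}(S)$ over all $S\subseteq[m]$, with $\rho_i=0$ if $t_i>T$. The expected utility of a logit bundle is $\theta\ln\sum_Se^{(v(S)-q(S))/\theta}$ minus $\theta$ times its entropy. The first term is at least the maximum utility, and the entropy is at most $m$. By Lemma~\ref{lem:calibrate}(b),
\begin{equation}\label{eq:rho}
\sum_i\E[\rho_i]\le nm\theta=\eps\,\opt/r\le\sigma/r.
\end{equation}

\subsection{Bounding the deviation by the loss}\label{ssec:dev}

We use two measures of deviation:
\[
\Phi(t):=\sum_j\sigma_j\,\E\Big[\tfrac12\big(x_j(t)-z_j(t)\big)^2+H(x_j(t))\Big],\qquad \Psi(t):=\sum_j\sigma_j\,\E\big[G(x_j(t))\big].
\]

\begin{claim}\label{cl:dev}
For every $t\le T$, both $\Phi(t)$ and $\Psi(t)$ are at most $\Lambda(t)+O(\nu)\sigma$.
\end{claim}

\begin{proof}
Let $S_i$ be the real bundle of buyer $i$. Let $d_{ij}$ and $\hat d_{ij}$ indicate $j\in S_i$ and $j\in\hat S_i$. We have
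\[
u_i\le v_i(S_i)-\ell(S_i)-\sum_{j\in S_i}s_jh(x_j),\qquad v_i(S_i)-q^{t_i}(S_i)\le v_i(\hat S_i)-q^{t_i}(\hat S_i)+\rho_i.
\]
When we combine these with Claim~\ref{cl:utility}, the values cancel. Since $\ell_j-q_j^{t_i}=s_j(x_j-y_j(t_i))$, what remains is
\begin{equation}\label{eq:revealed}
\sum_js_j\Big[\big(x_j-y_j(t_i)\big)(d_{ij}-\hat d_{ij})+h(x_j)d_{ij}\Big]\le\rho_i+\sum_j\big(L_{ij}+\zeta s_j\hat d_{ij}\big).
\end{equation}
At this arrival, $x_j-z_j$ changes by $\Delta=(d_{ij}-\hat d_{ij})/k_j$. So $\frac12(x_j-z_j)^2$ changes by
\[
(x_j-z_j)\Delta+\Delta^2/2\le\big(x_j-y_j(t_i)\big)\Delta+(\xi_j+1/k)|\Delta|,
\]
where $x_j$ and $z_j$ are taken just before the arrival. Similarly, $H(x_j)$ grows by at most $(h(x_j)+\zeta)d_{ij}/k_j$.

Multiply by $\sigma_j=k_js_j$, sum over the items, and apply \eqref{eq:revealed}. Then sum over the buyers who arrive by time $t$, using $\sum_i(d_{ij}+\hat d_{ij})/k_j=x_j(t)+z_j(t)\le2+\xi_j$. Taking expectations,
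\[
\Phi(t)\le\Lambda(t)+\sum_i\E[\rho_i]+\sum_j\sigma_j\,\E\big[(\xi_j+1/k+\zeta)(2+\xi_j)\big].
\]
The last two terms are $O(\nu)\sigma$ by \eqref{eq:rho}, Claim~\ref{cl:noise}, and $r\le k$.

For $\Psi$, let $u:=(x_j(t)-1+2\eps)^+\le1$. As $y_j(t)\le1-2\eps$, we have $|x_j(t)-z_j(t)|\ge(u-\xi_j)^+$, and so $(x_j(t)-z_j(t))^2\ge u^2-2\xi_j$. Thus $\Psi(t)\le\Phi(t)+\sum_j\sigma_j\E[\xi_j]\le\Phi(t)+O(\nu)\sigma$.
\end{proof}

\subsection{Bounding the loss by the deviation}\label{ssec:loss}

The surplus $b_{ij}$ can be very large with small probability, so we first separate it from the state of the inventory.

\begin{claim}\label{cl:decouple}
For every item $j$, time $\tau\le T$, and level $c\in(0,1]$,
\[
\E\Big[\sum_{i:t_i\le\tau}b_{ij}\,\one[x_j(t_i^-)\ge c]\Big]\le\frac{\sqrt\tau}{\eps^2}\,\sigma_j\Pr[x_j(\tau)\ge c].
\]
\end{claim}

\begin{proof}
Given $t_i=t\le\tau$, the state $x_j(t^-)$ is determined by the other buyers. It is therefore independent of $b_{ij}$, and it has the same law as it has given $t_i\ge t$. The latter event has probability $1-t\ge\eps$. Hence $\Pr[x_j(t^-)\ge c\mid t_i=t]\le\Pr[x_j(\tau)\ge c]/\eps$. Sum over $i$, integrate over $t$, and use $\int_0^\tau\beta_j(t)\,dt\le\sqrt\tau\,w_j/\eps\le\sqrt\tau\,\sigma_j/\eps$.
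\end{proof}

Let $\tau_{-1}:=0$, $\tau_0:=\eps^{10}$, and $B:=\lceil16\lambda^2\ln(T/\tau_0)\rceil=O(\eps^{-2}\ln^3(1/\eps))$. Let $\tau_0<\tau_1<\dots<\tau_B=T$ be a geometric progression. By Lemma~\ref{lem:calibrate}(c),
\begin{equation}\label{eq:slow}
y_j(\tau_b)-y_j(\tau_{b-1})\le\frac1{4\lambda}\qquad\text{for all items $j$ and all }b\ge1.
\end{equation}

\begin{claim}\label{cl:loss}
For $b=0,\dots,B$, we have $\Lambda(\tau_b)-\Lambda(\tau_{b-1})\le\frac12\Psi(\tau_b)+O(\nu)\sigma$.
\end{claim}

\begin{proof}
Fix an item $j$. For $b=0$, use $L_{ij}\le b_{ij}\one[x_j(t_i^-)\ge1-\eps]$. By Claim~\ref{cl:decouple} and \eqref{eq:G}, the expected loss on $j$ up to time $\tau_0$ is at most
\[
\eps^3\sigma_j\Pr[x_j(\tau_0)\ge1-\eps]\le2\eps\,\sigma_j\,\E[G(x_j(\tau_0))].
\]
For $b\ge1$, consider the buyers who arrive in $(\tau_{b-1},\tau_b]$. By Claim~\ref{cl:decouple} and \eqref{eq:G}, those who find $j$ sold out lose in expectation at most
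\[
\eps^{-2}\sigma_j\Pr[x_j(\tau_b)=1]\le\tfrac14\sigma_j\,\E[G(x_j(\tau_b))].
\]
Each of the others loses at most $s_jh(x_j(\tau_b))$ on $j$, and only if $j$ is in her shadow bundle. By \eqref{eq:slow} and \eqref{eq:G}, their total loss on $j$ is at most
\[
\sigma_j\,h(x_j(\tau_b))\big(z_j(\tau_b)-z_j(\tau_{b-1})\big)\le\sigma_j\,h(x_j(\tau_b))\Big(\frac1{4\lambda}+2\xi_j\Big)\le\tfrac14\sigma_jG(x_j(\tau_b))+2\eps^{-5}\sigma_j\xi_j.
\]
Take expectations, apply Claim~\ref{cl:noise}, and sum over $j$.
\end{proof}

\subsection{Concluding the proof of Lemma~\ref{lem:track}}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
Claims~\ref{cl:dev} and~\ref{cl:loss} give $\Lambda(\tau_b)\le2\Lambda(\tau_{b-1})+O(\nu)\sigma$. Since $\Lambda(0)=0$, both $\Lambda(T)$ and $\Phi(T)$ are $O(2^B\nu)\sigma$. If $C$ is large enough, the assumption on $r$ makes both at most $\eps^2\sigma/2$. It also gives $\zeta+1/r\le1/2$.

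For the revenue, note that every copy of item $j$ costs at least $p_j$ and that $\E[z_j(T)]=y_j(T)$. By Lemma~\ref{lem:calibrate}(a) and $k_jp_j\le\sigma_j/\eps$,
\[
\textsc{Revenue}\ge\sum_jk_jp_j\E[x_j(T)]\ge(1-2\eps)R-\frac1\eps\sum_j\sigma_j\,\E|x_j(T)-z_j(T)|.
\]
By Cauchy--Schwarz, the last sum is at most $\sqrt{2\sigma\Phi(T)}\le\eps\sigma$.

For the utility, use $\ell_j\le q_j^{t_i}+s_j$ and $q^{t_i}\le q^T$ in Claim~\ref{cl:utility}. For $t_i\le T$ this gives
\[
u_i\ge\max_S\big(v_i(S)-q^T(S)\big)-\rho_i-\sum_{j\in\hat S_i}\big(L_{ij}+(1+\zeta)s_j\big).
\]
Later buyers have nonnegative utility. Item $j$ lies in at most $k_j$ shadow bundles in expectation. Therefore
\[
\textsc{Utility}\ge T\cdot U(q^T)-\sigma/r-\Lambda(T)-(1+\zeta)\sigma\ge(1-\eps)U(q^T)-2\sigma.\qedhere
\]
\end{proof}

\section{One price per item cannot beat $1/2$ (Theorem~\ref{thm:static})}\label{sec:static}

The instance imitates the classical example of a sure low value followed by an unlikely high value. A single-item seller escapes that example by tuning her price so that low-value buyers take most, but not all, of the copies. We make such tuning impossible. The notation of this section is independent of Sections~\ref{sec:scheme}--\ref{sec:track}, and buyers are numbered in order of arrival.

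\subsection{The instance}

Fix a large integer $L$ and let $\delta:=1/L$. The items form groups $G_1,\dots,G_L$ of $N$ items each, so $m=LN$. Write $G_{>\ell}$ for the union of the groups after $G_\ell$.

A \emph{regular} buyer has type $\ell\in[L]$ with probability proportional to $(\delta/k)^\ell$. Given that her type is at least $\ell$, it exceeds $\ell$ with probability at most $\delta/k$. Choose $n_0$ such that, with probability at least $1-\delta$, a sequence of $n_0$ regular buyers contains every type at least $2k$ times. Set
\[
n:=2n_0/\delta,\qquad \kappa:=\delta n^{-k}/2,\qquad K:=2L/\kappa,\qquad D:=\lceil N^{1/10}\rceil,\qquad \eta:=\frac1{4N(1+KD)}.
\]
We let $N\to\infty$ with $k,L,n,\kappa,K$ fixed. All $o(\cdot)$ terms are uniform over prices and tie-breaking rules.

\paragraph{Regular valuations.} A buyer of type $\ell$ \emph{samples} the following distinct items uniformly at random:
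\begin{itemize}
\item a set $A\subseteq G_\ell$ of $D$ \emph{gauges};
\item $D$ \emph{probes} $j_1,\dots,j_D\in G_{>\ell}$;
\item $D$ lists $Q_1,\dots,Q_D\subseteq G_\ell$ of $D$ \emph{backups} each, with union $Q$.
\end{itemize}
Type $L$ has no probes or backups. Each gauge and probe $j$ gets an independent value $c_j$, uniform on $[D^2,2D^2]$. Let $O:=G_\ell\setminus(A\cup Q)$. Each $j\in O$ is independently a \emph{favorite} with probability $1/n$, and then $c_j=3$. Otherwise it is \emph{plain}, and $c_j=1$. With $\gamma(S):=(|S\cap A|+K|S\cap Q|)/D$, the valuation is
\begin{align*}
v(S):={}&\sum_{j\in S\cap(O\cup A)}c_j+\frac{|S\cap Q|}2+\sum_{a}\max\big\{c_{j_a}\one[j_a\in S],\ 3\cdot\one[S\cap Q_a\ne\emptyset]\big\}\\
&-\eta\,|S\cap O|\,\gamma(S).
\end{align*}
The subtracted term is a combination of products $\one[j\in S]\one[j'\in S]$ with $j\in O$ and $j'\in A\cup Q$. Its coefficients are positive and sum to at most $1/4$. For $u,u'\in\{0,1\}$ we have $-uu'=\max\{u,u'\}-u-u'$, and each item involved has an additive value of at least $1/2$. Hence $v$ is a coverage valuation.

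\paragraph{The distribution.} There are $n$ buyers. Each is drawn as a regular buyer and then, independently with probability $\delta/n$, replaced by a \emph{rare} buyer. A rare buyer is additive with value $k/\delta$ for every item. The buyers are thus i.i.d.

Fix static prices $p\in[0,\infty]^m$ and a tie-breaking rule. The \emph{base run} is the sale to the $n$ regular buyers, with no replacements. Call an item \emph{split} if, in the base run, some buyer purchases it as a plain item and it is also still available after buyer $2n_0$.

\begin{lemma}\label{lem:split}
The expected number of split items is at most $(8\delta+o(1))m$.
\end{lemma}

\subsection{How regular buyers behave}

This subsection and the next concern the base run. An item is \emph{cheap} if its price is at most $2$. A group is \emph{open} while at least $\delta N$ of its cheap items are available.

Let $\omega_j$ be the probability that a uniform draw from $[D^2,2D^2]$ exceeds $p_j$. For cheap items $\omega_j=1$. Let $X_\ell(i)$ and $Y_\ell(i)$ be the averages of $\omega_j\one[j\text{ is available to buyer }i]$ over $G_\ell$ and over $G_{>\ell}$, respectively. Both are nonincreasing in $i$.

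\begin{claim}\label{cl:good}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(i)] No item is sampled by two buyers, and every gauge and probe has $|c_j-p_j|>4$.
\item[(ii)] For each buyer $i$ of type $\ell<L$, the fraction of her gauges that are available and have $c_j>p_j$ is $X_\ell(i)\pm D^{-1/3}$. The corresponding fraction of her probes is $Y_\ell(i)\pm D^{-1/3}$.
\item[(iii)] If a buyer's group is open when she arrives, each of her lists contains an available cheap item.
\item[(iv)] Take any $k$ successive buyers of type $\ell$. If $G_\ell$ is open when the first arrives, then at least $\kappa N$ of its cheap items that are available at that moment are sold out when the last leaves.
\end{enumerate}
\end{claim}

\begin{proof}
Condition on the sequence of types. A buyer's remaining random choices are independent of the inventory she finds. Since $n$ is fixed, we may take union bounds over buyers.

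Part (i) fails with probability $O(n^2D^4/N+n/D)$. Part (ii) follows from Chebyshev's inequality, as each fraction has the stated mean and variance at most $1/D$. Part (iii) fails for a given buyer with probability at most $D(1-\delta)^D$.

For (iv), at least $\delta N-o(N)$ available cheap items are sampled by none of the $k$ buyers. Each is independently a favorite of all of them with probability $n^{-k}$. So with probability $1-o(1)$ there are at least $\kappa N$ such common favorites. A favorite always has marginal value at least $3-1/4>2$. Each of the $k$ buyers therefore takes a copy of it if one is left.
\end{proof}

Call the event of Claim~\ref{cl:good} \emph{good}. Define the \emph{reluctance} of type $\ell<L$, and the \emph{threshold} of item $j$, by
\[
\Gamma_\ell(i):=X_\ell(i)+K\big(1-Y_\ell(i)\big),\qquad \phi_j:=(1-p_j)/\eta.
\]

\begin{claim}\label{cl:behave}
Assume the good event and that $N$ is large. Let buyer $i$ have type $\ell<L$ and arrive while $G_\ell$ is open. Let $j\in G_\ell$ be an available item that she has not sampled.
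\begin{enumerate}
\item[(a)] If she buys $j$ as a plain item, then $\Gamma_\ell(i)\le\phi_j+o(1)$.
\item[(b)] If $\Gamma_\ell(i)\le\phi_j-\kappa/2$ and she is not among the first $k$ buyers of her type, then she buys $j$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $S$ be her bundle. The marginal value of a gauge or probe $j'$ always lies in $[c_{j'}-3,c_{j'}]$. By (i), she buys exactly the available ones with $c_{j'}>p_{j'}$. If she does not buy probe $j_a$, a first item from $Q_a$ has marginal value above $3$, so by (iii) she buys at least one. By (ii), it follows that $\gamma(S)\ge\Gamma_\ell(i)-o(1)$. A plain item has marginal value $1-\eta\gamma(S)$, so buying it requires $\gamma(S)\le\phi_j$. This proves (a).

Now suppose that $k$ buyers of her type came before her. By (i), each of her backups was in the set $O$ of each of these buyers, with marginal value at least $3/4$. So all her backups priced at $1/2$ or less are sold out. A second backup from one list, or a backup from a list whose probe she buys, has marginal value at most $1/2$, and she does not buy it. Hence she buys exactly one backup for each probe she does not buy, and $\gamma(S)\le\Gamma_\ell(i)+o(1)<\phi_j$. The marginal value of $j$ is at least $1-\eta\gamma(S)>p_j$, which proves (b).
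\end{proof}

\subsection{Few items are split (Lemma~\ref{lem:split})}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Split items are cheap. Call a group \emph{live} if it has at least $2\delta N$ cheap items. A group that is not live contains at most $2\delta N$ split items, and the last live group contains at most $N=\delta m$. It remains to show that a live group $G_\ell$ with a later live group $G_{\ell'}$ contains at most $(7\delta+o(1))N$ split items in expectation.

Call $j\in G_\ell$ \emph{exceptional} if some buyer samples it, or if it is cheap and available at the first moment when $G_\ell$ is not open. There are at most $(\delta+o(1))N$ exceptional items. Whenever a cheap non-exceptional item is available, $G_\ell$ is open.

For $0\le i\le n_0$, let $W_i$ be the following event about buyers $i+1,\dots,i+n_0$: every type occurs at least $2k$ times among them, and the first $2k$ of them with type at least $\ell$ all have type $\ell$. It fails with probability at most $\delta+2k\cdot\delta/k=3\delta$, independently of the run up to buyer $i$.

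Fix $j\in G_\ell$, and let $i$ be the first buyer who purchases it as a plain item. This is a stopping time. So, except with probability $6\delta+o(1)$, the good event holds, $W_0$ holds, and $W_i$ holds if $i\le n_0$. We show that $j$ then cannot be both split and non-exceptional. Suppose that it is. We use the fact that buyers of type at most $\ell$ take items of $G_{>\ell}$ only as probes, so together they lower $Y_\ell$ by at most $nD/N=o(1)$.

\emph{Case 1: $i\le n_0$.} Consider the $2k$ buyers of type $\ell$ who follow $i$. By $W_i$, they are among the first $2n_0$ buyers, so $j$ is available and $G_\ell$ is open for all of them. No higher type arrives in between. By (iv), the first $k$ of them lower $X_\ell$ by at least $\kappa$. By Claim~\ref{cl:behave}(a), each of the next $k$ therefore has reluctance at most
\[
\Gamma_\ell(i)-\kappa+o(1)\le\phi_j-\kappa+o(1).
\]
By Claim~\ref{cl:behave}(b), all $k$ of them buy $j$. Then $j$ is sold out by buyer $2n_0$, a contradiction.

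\emph{Case 2: $i>n_0$.} By $W_0$, at least $k$ buyers of type $\ell'$ precede $i$. When the first of them arrives, only probes have been taken from $G_{\ell'}$, so it is open. By (iv), $Y_\ell(i)\le Y_\ell(1)-\kappa/L$. Hence
\[
\Gamma_\ell(i)\ge K\big(1-Y_\ell(1)\big)+2.
\]
Also by $W_0$, the first $2k$ buyers of type $\ell$ precede $i$ and precede every buyer of a higher type. By Claim~\ref{cl:behave}(a), their reluctance is at most
\[
1+K\big(1-Y_\ell(1)\big)+o(1)\le\Gamma_\ell(i)-1+o(1)\le\phi_j-1+o(1).
\]
By Claim~\ref{cl:behave}(b), the last $k$ of them buy $j$. No copy is left for buyer $i$, a contradiction.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:static}}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
In the base run, let $M_1$ be the number of items ever bought as plain items, and let $M_2$ be the number available after buyer $2n_0$. Only split items are counted twice, so Lemma~\ref{lem:split} gives $\E[M_1+M_2]\le(1+8\delta+o(1))m$. The real run agrees with the base run until a rare buyer appears, which happens with probability at most $\delta$.

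The value of a regular buyer is at most her number of plain purchases, plus three times her number of favorites, plus $O(D^3)=o(N)$. The expected total number of favorites is at most $N=\delta m$. There are never more than $km$ plain purchases. So regular buyers contribute at most
\[
k\,\E[M_1]+\delta km+3\delta m+o(m).
\]
Each buyer is rare with probability $\delta/n$, independently of the inventory she finds, and then gains at most $k/\delta$ per available item. The first $2n_0$ positions are a $\delta$ fraction of all positions. So rare buyers contribute at most $k(\E[M_2]+2\delta m)$. In total, the expected welfare is at most $(1+14\delta+o(1))km$.

It remains to bound $\opt$. With probability at least $\delta-\delta^2$ there is a rare buyer, and she alone yields $km/\delta$. With probability at least $1-2\delta$ there is no rare buyer and every type occurs at least $k$ times. Giving each group to $k$ buyers of its type then yields $(1-o(1))km$. Hence $\opt\ge(2-3\delta-o(1))km$. Taking $L$ large and then $N$ large completes the proof.
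\end{proof}

\section{Discussion}

For XOS buyers in random order, the benefit of large supply depends on whether identical copies may be priced differently. If they may not, the ratio stays at $1/2$. If they may, prices fixed in advance are asymptotically optimal for any number of items.

Theorem~\ref{thm:main} has two limitations. Its convergence is slow, and we do not know whether a loss polynomially small in $k$ is achievable. Its prices come from a fixed-point argument, and we give no efficient algorithm for finding them. It also remains open whether a constant number of prices per item is enough to approach $1$, and whether supply-based prices approach $1$ when the order is arbitrary but known to the seller.

\end{document}
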